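\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Linkage of matrix Schubert varieties]{On the linkage and Koszul homology of matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schubert determinantal ideals are licci and which are strongly Cohen--Macaulay, extending Hsiao's characterization of the complete intersections among them. Both criteria are read off from the Rothe diagram and hold in every characteristic. We also show that such an ideal is strongly Cohen--Macaulay exactly when the symmetric algebra of its conormal module is a domain. This algebra then defines the normal cone, and it is Gorenstein and strongly $F$-regular (with rational singularities in characteristic zero).
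\end{abstract}

\maketitle

\section{Introduction}

To each permutation $w$, W. Fulton \cite{Ful92} attached a matrix Schubert variety (MSV). Its coordinate ring $R_w=S/I_w$ is a normal Cohen--Macaulay domain. J.-C. Hsiao \cite{Hs13} gave a direct proof that $R_w$ is $F$-rational, and characterized the $w$ for which $I_w$ is a complete intersection. H. \'Ulfarsson and A. Woo \cite{UW13} recovered this characterization from their work on local complete intersection Schubert varieties. S. Gao and A. Yong \cite{GY} recovered it from a description of the minimal generators of $I_w$, in the form that $w$ avoids the patterns $1342$, $1423$ and $1432$.

Two classical conditions lie between the complete intersection property and the Cohen--Macaulay property:
\[
\text{complete intersection}\implies\text{licci}\implies\text{strongly Cohen--Macaulay}.
\]
An ideal is licci if it is in the linkage class of a complete intersection, and strongly Cohen--Macaulay if all its Koszul homology modules are Cohen--Macaulay. If Gorenstein links are allowed, every $I_w$ can be linked to a complete intersection, by P. Klein and J. Rajchgot \cite{KR21}. With ordinary links this fails already for most generic determinantal ideals \cite{HU87}. To our knowledge neither of the two classes has been determined for MSVs. We determine both.

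Call a box of the Rothe diagram of $w$ {\bf positive} if some $1$ of the permutation matrix lies northwest of it. A {\bf predecessor} of a positive box is another positive box due north or due west of it, at any distance. The {\bf blocks} of $w$ are the classes of positive boxes under the equivalence relation generated by lying in a common row or column. In this language, Hsiao's theorem says that $I_w$ is a complete intersection if and only if no positive box has a predecessor. We call $w$ {\bf thin} if every positive box has at most one predecessor.

\subsection{Strongly Cohen--Macaulay MSVs}
The first result connects the two topics of \cite{Hs13}. Throughout, the ground field $K$ is algebraically closed.

\begin{theorem*}[Theorem~\ref{thmSCM}]
For $w\in S_n$, the following are equivalent: $w$ is thin; $I_w$ is strongly Cohen--Macaulay; the first Koszul homology of $I_w$ is Cohen--Macaulay; $\Sym_{R_w}(I_w/I_w^2)$ is a domain.

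In this case $I_w$ is of linear type, its symbolic and ordinary powers coincide, and $\gr_{I_w}(S)$ is Gorenstein. Moreover $\gr_{I_w}(S)$ is strongly $F$-regular in positive characteristic and has rational singularities in characteristic zero.
\end{theorem*}

The proof rests on the Gr\"obner basis of A. Knutson and E. Miller \cite{KM05}. The induction by inverting one variable is that of \cite{Hs13}, which follows A. Conca and J. Herzog \cite{CH97}. The way a Frobenius splitting is passed to an associated graded ring is taken from \cite{DMN}; see \cite{DMNSV} for symbolic blowups of ladder determinantal ideals. Those papers use products of minors with squarefree initial terms. For $w$ containing $1432$, we compute a coefficient of a product of tridiagonal determinants instead.

\subsection{Licci MSVs}
The second result singles out the licci ideals.

\begin{theorem*}[Theorem~\ref{thmLicci}]
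The ideal $I_w$ is licci if and only if $w$ is thin and
\[
\sum_{C}\bigl\lfloor |C|/2\bigr\rfloor\le 1,
\]
where $C$ runs over the blocks of $w$.
\end{theorem*}

The complete intersections are the case where the sum is $0$. Necessity uses the obstruction of C. Huneke and B. Ulrich \cite{HU87}, and sufficiency uses double links of the kind in \cite{HU07}. The fact that two blocks of size at least two cannot coexist is an instance of a phenomenon found by M. Johnson \cite{Jo98} for transversal sums of ideals.

Both theorems concern the whole MSV. We do not classify the Schubert varieties in the flag variety that have these properties locally.

\subsection{} Sections~\ref{msv} and~\ref{facts} contain preliminaries. Section~\ref{thin} describes the initial ideal of $I_w$ for thin $w$. The two theorems are proved in sections~\ref{scm} and~\ref{licci}.

\section{Matrix Schubert varieties}\label{msv}

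Let $w$ be an $l\times m$ partial permutation matrix. We call its nonzero entries {\bf dots}, and call a row or column without a dot {\bf empty}. Let $X=(x_{i,j})$ be the generic $l\times m$ matrix, $S=K[X]$, and $X_{[i,j]}$ the northwest $i\times j$ submatrix. Let $r(i,j)$ be the number of dots weakly northwest of $(i,j)$. We identify a cell with its variable, and a set of cells with the product of their variables.

A {\bf box} is a cell with no dot weakly north of it in its column and no dot weakly west of it in its row. The boxes form the diagram $D(w)$. The cells with $r=0$ are boxes, called {\bf zero boxes}; they form $D_{=0}(w)$. The other boxes are the positive ones.

The ideal $I_w$ is generated by the minors of size $r(i,j)+1$ of $X_{[i,j]}$, for all $(i,j)$. Fix a term order in which the initial term of each minor is its antidiagonal.

\begin{theorem}[\cite{Ful92}, \cite{KM05}]\label{km}
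The ring $R_w=S/I_w$ is a normal Cohen--Macaulay domain, and $\hgt I_w=|D(w)|$. The minors of size $r(i,j)+1$ of $X_{[i,j]}$ with $(i,j)\in D(w)$ form a Gr\"obner basis of $I_w$. The initial ideal $J_w=\ini(I_w)$ is squarefree and Cohen--Macaulay.
\end{theorem}

Setting the variables of $D_{=0}(w)$ equal to zero turns $X,S,I_w$ into $\bar X,\bar S,\bar I_w$. We regard $\bar S$ as a subring of $S$, so that $I_w$ is generated by $\bar I_w$ and the zero boxes. These ideals are homogeneous for the multigrading by rows and columns. We write $\m$ for the irrelevant ideal of whichever polynomial ring is at hand.

A dot $(a,b)$ is {\bf minimal} if $r(a,b)=1$. For one particular minimal dot, the next lemma is proved in \cite[section 4]{Hs13}.

\begin{lemma}\label{delete}
Let $(a,b)$ be a minimal dot and $c=x_{a,b}$. Let $w'$ be obtained by deleting row $a$ and column $b$, and put $X'=(x_{i,j}-c^{-1}x_{i,b}x_{a,j})_{i\ne a,\,j\ne b}$. Then $S[1/c]$ is obtained from $K[X']$ by adjoining $1/c$ and the variables of row $a$ and column $b$, and
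\[
I_w[1/c]=I_{w'}(X')+\langle x_{i,b},\ x_{a,j}\mid i<a,\ j<b\rangle .
\]
The positive boxes of $w'$ are the positive boxes of $w$ that have a dot other than $(a,b)$ to their northwest.
\end{lemma}

\begin{proof}
The cells due north and due west of $(a,b)$ are zero boxes. Consider a matrix vanishing in these cells, with $c\ne0$. The rest of row $a$ and column $b$ can be cleared by downward row operations and rightward column operations. These preserve the ranks of northwest submatrices and leave $X'$ in the other cells. So the two ideals have the same zeros, and both are prime. The remaining assertions follow from the definitions.
\end{proof}

The following is a special case of the results of \cite{GY}, with the same method of proof.

\begin{lemma}\label{mingen}
For a positive box $e$, let $\mu_e$ be the minor of $\bar X$ on the rows and columns of $e$ and of the dots northwest of $e$. Then $\mu_e\in\bar I_w\setminus\m\bar I_w$.
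\end{lemma}

\begin{proof}
Let $z$ be the matrix with entry $1$ at $e$ and at these dots, and $0$ elsewhere. If $r(i,j)<r(e)$, then $e$ is not a cell of $X_{[i,j]}$, so $z_{[i,j]}$ has rank at most $r(i,j)$. Thus all generators of degree at most $r(e)$ vanish at $z$. Hence so do all forms of degree $r(e)+1$ in $\m\bar I_w$. But $\mu_e(z)=\pm1$.
\end{proof}

\section{Linkage, Koszul homology and $F$-regularity}\label{facts}

In this section $S$ is any positively graded polynomial ring over an infinite field. A homogeneous ideal is called {\bf licci} if its localization at $\m$ can be joined to a complete intersection by finitely many links.

\begin{theorem}\label{linkfacts}
\begin{enumerate}
\item Gorenstein ideals of height three in $S$ are licci \cite{Wa73}, and licci ideals are strongly Cohen--Macaulay \cite{Hu82}.
\item For ideals of regular local rings, being licci is preserved by localization at primes containing the ideal, by flat local extension, and by deformation. The last means that if a sequence $\mathbf t$ is regular on the ring and modulo $I$, and the image of $I$ modulo $\mathbf t$ is licci, then $I$ is licci \cite[section 2]{HU87}.
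\item Let $I$ be a Cohen--Macaulay ideal of height $g$ generated by quadrics in a standard graded polynomial ring. If all shifts in the last module of its minimal free resolution are at most $2g-2$, then $I$ is not licci \cite[Corollary 5.13]{HU87}.
\end{enumerate}
\end{theorem}

A homogeneous licci ideal is licci at every prime containing it. Indeed, the links are defined on a neighborhood of the origin, and any prime can be moved into that neighborhood by scaling.

An ideal $I$ satisfies $G_\infty$ if $I_P$ is generated by at most $\hgt P$ elements for every prime $P\supseteq I$. We write $H_i$ for the Koszul homology of a set of generators of $I$, and count the zero module as Cohen--Macaulay.

\begin{theorem}\label{koszulfacts}
Let $I\subset S$ be a homogeneous ideal with generators $f_1,\dots,f_s$, and let $R=S/I$.
\begin{enumerate}
\item In the exact sequence $H_1\to R^s\to I/I^2\to0$, the kernel of the first map is isomorphic to the kernel of $\Sym^2_S(I)\to I^2$ \cite{SV81}.
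\item $I$ satisfies $G_\infty$ if and only if $\dim\Sym_R(I/I^2)\le\dim S$, by the dimension formula of \cite{HR86}.
\item If $I$ is strongly Cohen--Macaulay and satisfies $G_\infty$, then $I$ is of linear type and $\Sym_R(I/I^2)=\gr_I(S)$ is Gorenstein \cite{HSV83}.
\item Let $I$ be a Cohen--Macaulay squarefree monomial ideal. Suppose that every set of at least two minimal generators contains $F\ne F'$ such that $\gcd(F,H)$ divides $F'$ for all $H\ne F$ in the set; that is, the generators form a simplicial forest. Then $I$ is strongly Cohen--Macaulay \cite{Fa02}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{HH89}, Theorem 3.3]\label{hh}
Let $G$ be an $F$-finite domain of characteristic $p$, and let $0\ne c\in G$. If $G[1/c]$ is strongly $F$-regular and some $p^{-1}$-linear map $G\to G$ sends $c$ to $1$, then $G$ is strongly $F$-regular.
\end{theorem}

We will transfer properties from initial ideals by the following standard arguments.

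\begin{lemma}\label{lift}
Let $I\subset S$ be homogeneous, with $J=\ini(I)$ squarefree and Cohen--Macaulay.
\begin{enumerate}
\item If $J$ is strongly Cohen--Macaulay, so is $I$.
\item If $J$ is licci, so is $I$.
\item If $J$ satisfies $G_\infty$, so does $I$. If in addition a variable $c$ occurs in no minimal generator of $J$, then $\dim\Sym(I/I^2)/(c)<\dim S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive weights that select the initial terms of a Gr\"obner basis $\mathbf f$. Homogenize to obtain $\tilde I=(\tilde{\mathbf f})\subset S[t]$. Then $t$ is regular on $T=S[t]/\tilde I$, and $T/tT=S/J$. After inverting $t$, a scaling of the variables identifies $\tilde I$ with $IS[t^{\pm1}]$.

(1) Let $H_i=H_i(\tilde{\mathbf f})$, and suppose inductively that $t$ is regular on $H_{i-1}$. Then $H_i/tH_i=H_i(\ini\mathbf f)$, which is zero or maximal Cohen--Macaulay over $S/J$. At a minimal prime of $tT$ the ring $T$ is regular, so $H_i$ is free there. Hence $\dim(0:_{H_i}t)<\dim S/J$. For a homogeneous system of parameters $\mathbf z$ of $S/J$, the multiplicities therefore satisfy
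\[
e(\mathbf z,t;H_i)=e(\mathbf z;H_i/tH_i)=\operatorname{length}H_i/(\mathbf z,t)H_i .
\]
So $H_i$ is zero or maximal Cohen--Macaulay over $T$, and $t$ is regular on it. This completes the induction. Now invert $t$.

(2) By Theorem~\ref{linkfacts}(2), $\tilde I$ is licci at $(\m,t)$, hence at $\m S[t]$. So $I$ becomes licci after adjoining a transcendental $t$ to the ground field. By generic flatness, the finitely many links specialize to links for a general value of $t$.

(3) Present $\Sym(I/I^2)$ as a quotient of $S[Y_1,\dots,Y_s]$, giving $Y_i$ the weight of $\ini f_i$. Syzygies of $\ini\mathbf f$ lift to syzygies of $\mathbf f$. So the initial ideal of the defining ideal contains the defining ideal of $\Sym(J/J^2)$. It follows that $\dim\Sym(I/I^2)\le\dim\Sym(J/J^2)\le\dim S$. The first inequality also holds modulo $c$, and $c$ is a polynomial variable in $\Sym(J/J^2)$.
\end{proof}

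\section{Initial ideals of thin permutations}\label{thin}

In this section $w$ is a thin permutation.

\begin{lemma}\label{blocks}
Every block has one of the following forms.
\begin{enumerate}
\item A {\bf zigzag} $e_1,\dots,e_h$, $h\ge1$: each box is the predecessor of the next, and the steps go alternately south and east.
\item A {\bf hook} $\{a,b,b'\}$, with $b$ due south and $b'$ due east of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each row and column contains at most two positive boxes. Joining each box to its predecessor makes a block into a tree, with a unique {\bf root} having no predecessor. Any other box has at most one successor, and the direction changes there. So the block is a zigzag unless the root $a=(i,j)$ has two successors $b=(i',j)$ and $b'=(i,j')$.

In that case suppose $(i',k)$ is a box with $k>j$. If $k<j'$, then $(i,k)$ is a third positive box in row $i$. So $k\ge j'$, and the dot of column $j'$ lies in a row $i''>i$ with $i''\ne i'$. If $i''<i'$, then $(i'',j)$ is a third positive box in column $j$. If $i''>i'$, then $(i',j')$ is a box with two predecessors. Thus $b$ has no successor, and by symmetry neither does $b'$.
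\end{proof}

For a cell $z=(i,j)$, put $\sigma(z)=i+j$ and $\lambda(z)=\sigma(z)-r(z)$. The function $\lambda$ is weakly increasing in $i$ and $j$, and $r(i,j)=r(i-1,j-1)$ if $(i,j)$ is a box. Hence, for a box $e$ and a cell $z\ne e$ weakly northwest of it,
\begin{equation}\label{level}
\lambda(e)\ge\lambda(z)+1,\quad\text{and}\quad\lambda(e)\ge\lambda(z)+2\ \text{ if $z$ is strictly northwest of $e$.}
\end{equation}

For a positive box $e=(i,j)$, let $M_e$ be $\bar X_{[i,j]}$ with its zero rows and columns removed. The rows of $w_{[i,j]}$ without a dot correspond to the boxes weakly north of $e$ in its column, and the zero rows to the zero boxes among these. The same holds for columns. So $M_e$ is square of size $r(e)+1$ if $e$ is a root. It has one more row if $e$ has a predecessor to the north, and one more column if $e$ has a predecessor to the west.

Let $\Delta_e$ be the minor on the last $r(e)+1$ rows and columns of $M_e$, and let $L_e$ be its antidiagonal. The cells of $L_e$ have $\sigma=\lambda(e)$. By \eqref{level}, zero boxes and minimal dots weakly northwest of $e$ have $\sigma<\lambda(e)$. So $L_e$ contains neither.

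\begin{lemma}\label{nested}
If $e,e'$ lie in different blocks and $M_e,M_{e'}$ have a variable in common, then one of $e,e'$ is strictly northwest of the other. In particular, $L_e$ and $L_{e'}$ are disjoint.
\end{lemma}

\begin{proof}
Otherwise we may write $e=(i,j)$ and $e'=(i',j')$ with $i<i'$ and $j>j'$. Then $(i,j')$ is a box. It is positive, because it is weakly southeast of the common variable. So $e$ and $e'$ lie in one block, a contradiction. The last assertion follows from \eqref{level}.
\end{proof}

Suppose that $e=(i',j)$ has predecessor $a=(i,j)$. Each row strictly between them has its dot west of column $j$, so $r(e)=r(a)+i'-i-1$. Thus the northeast cell of $L_a$ is the northeast corner of $M_e$. Omit row $k+1$ of $M_e$. If $k>r(a)$, the antidiagonal of the resulting minor contains $L_a$. If $0\le k\le r(a)$, it consists of
\begin{equation}\label{window}
\text{the $k$ northeast cells of $L_a$ and the $r(e)+1-k$ southwest cells of $L_e$.}
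\end{equation}
For a predecessor to the west, exchange northeast and southwest.

For a block $C$, let $J_C$ be generated by the $L_e$ and the monomials \eqref{window}, for $e\in C$. By Theorem~\ref{km} and Lemma~\ref{nested},
\begin{equation}\label{sum}
J_w=\langle D_{=0}(w)\rangle+\sum_CJ_C,\quad\text{with summands in disjoint sets of variables.}
\end{equation}

\emph{Zigzags.} Put $L_k=L_{e_k}$ and $n_k=|L_k|$. The $L_k$ are disjoint by \eqref{level}. Since the steps alternate, the monomials \eqref{window} joining $L_k$ to $L_{k-1}$ and to $L_{k+1}$ use the same end of $L_k$. Number its variables $y_{k,1},\dots,y_{k,n_k}$ from that end. Then $J_C$ is the polarization of
\begin{equation}\label{zigzag}
\langle y_k^{n_k}\mid 1\le k\le h\rangle+\langle y_k^{\,j}\,y_{k+1}^{\,n_{k+1}-j}\mid 1\le k<h,\ 0<j<n_k\rangle .
\end{equation}

\emph{Hooks.} Let $A=M_a$ have size $d\ge2$. Write $L_a=\alpha_1\cdots\alpha_d$, from northeast to southwest. Let $\beta_1,\dots,\beta_{d-1}$ be the next antidiagonal of $A$ to the southeast, in the same order. Let $\beta_0$ be the product of the cells of $L_{b'}$ outside $A$, and $\beta_d$ the product of the cells of $L_b$ outside $A$. By \eqref{window}, $J_C$ is generated by the products of $d$ cyclically consecutive terms of
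\begin{equation}\label{cycle}
\alpha_d,\dots,\alpha_1,\ \beta_d,\dots,\beta_0 .
\end{equation}

\begin{lemma}\label{monomial}
The ideal $J_w$ is strongly Cohen--Macaulay and satisfies $G_\infty$. If a block $C$ has at most three boxes, then $J_C$ is licci.
\end{lemma}

\begin{proof}
Let $C$ be a hook, and rename the terms of \eqref{cycle} as $u_0,\dots,u_{2d}$. Number the edges of a cycle of length $2d+1$ consecutively, and put $u_i$ on edge $2i$ modulo $2d+1$. The generators of $J_C$ are the submaximal Pfaffians of the corresponding skew-symmetric matrix. Any two of the $u_i$ are avoided by some generator, so $\hgt J_C\ge3$. Thus $J_C$ is Gorenstein of height three \cite{BE77}. By Theorem~\ref{linkfacts}(1), it is licci and strongly Cohen--Macaulay.

Let $C$ be a zigzag. Then $J_C$ is Cohen--Macaulay, since \eqref{zigzag} has finite colength. Order the variables $y_{k,j}$ lexicographically. Given a set of generators, choose $F$ in it whose last variable is largest. Write $F=F_{k-1}F_k$, where $F_i$ is an initial segment of $L_i$ and $F_k\ne1$. Let $H$ be another member of the set. If $H$ meets $L_k$, then $\gcd(F,H)$ is $F_{k-1}$ times an initial segment of $F_k$. If not, it is an initial segment of $F_{k-1}$. These monomials are totally ordered by divisibility, so Theorem~\ref{koszulfacts}(4) applies. By \eqref{sum} and the K\"unneth formula, $J_w$ is strongly Cohen--Macaulay.

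To check $G_\infty$ at a prime $P\supseteq J_w$, set the variables outside $P$ equal to $1$. In a zigzag, two generators with the same last surviving variable become comparable under divisibility. The same holds in a hook, if each generator is read along \eqref{cycle}. So $(J_w)_P$ needs no more generators than there are variables in $P$.

It remains to link zigzags with $h\le3$. We treat $h=3$; for $h=2$ omit $y_3$ and $L_3$, and $h=1$ is trivial. More generally, let $J$ be the polarization of a monomial ideal $\mathfrak a\subset K[y_1,y_2,y_3]$ of finite colength, no minimal generator of which involves both $y_1$ and $y_3$. Let $L_1,L_2,L_3$ be the polarized pure powers, $y=y_{2,1}$, and $J'=J:y$. Then
\[
J=\langle L_1,L_3\rangle+yJ'.
\]
If $J'$ is the unit ideal, $J$ is a complete intersection. Otherwise $J'$ is a polarization of $\mathfrak a:y_2$, and is licci by induction on $\deg L_2$. Since $y$ is regular modulo $\langle L_1,L_3\rangle$,
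\[
\langle L_1,L_2,L_3\rangle:J=\langle L_1,L_2/y,L_3\rangle:J'.
\]
So $J$ is a complete intersection or is joined to $J'$ by two links.
\end{proof}

\section{Strongly Cohen--Macaulay matrix Schubert varieties}\label{scm}

We first construct the polynomial that will give a Frobenius splitting.

\begin{lemma}\label{tridiagonal}
Suppose $K$ has characteristic $p>0$. For a generic tridiagonal matrix of size $d\ge2$, let $T_{i,j}$ be the principal minor on the indices $i,\dots,j$, and let $Z$ be the product of the $3d-2$ variables. Then $Z^{p-1}$ has nonzero coefficient in $(T_{1,d}\,T_{1,d-1}\,T_{2,d})^{p-1}$.
\end{lemma}

\begin{proof}
Let $u_i$ be the diagonal entries, and $v_i$ the product of the entries $(i,i+1)$ and $(i+1,i)$. With the conventions $T_{i,i-1}=1$ and $T_{i,i-2}=0$,
\[
T_{1,d}=u_1T_{2,d}-v_1T_{3,d},\qquad T_{1,d-1}=u_1T_{2,d-1}-v_1T_{3,d-1}.
\]
For linear forms $f,g$ in $u_1,v_1$, the coefficient of $(u_1v_1)^{p-1}$ in $(fg)^{p-1}$ is the $(p-1)$st power of their determinant. Here the determinant is $\pm v_2\cdots v_{d-1}$, by the Desnanot--Jacobi identity. It remains to note that $(u_2\cdots u_d)^{p-1}$ has coefficient $1$ in $T_{2,d}^{p-1}$.
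\end{proof}

\begin{lemma}\label{split}
Suppose $K$ has characteristic $p>0$. Let $w$ be a thin permutation with a positive box, and let $c$ be the westernmost dot lying northwest of some positive box. Then there is a form $F\in I_w^{|D(w)|}$ with $(cF)^{p-1}\notin\m^{[p]}$.
\end{lemma}

\begin{proof}
Note that $c$ is a minimal dot. A {\bf unit} will mean either a hook or a single box of a zigzag. Let $\lambda(U)$ be the least value of $\lambda$ on the unit $U$. We define a product $F_U$ of $|U|$ minors in $\bar I_w$, and a set of cells $Z_U$. For $U=\{e\}$, put $F_U=\Delta_e$ and $Z_U=L_e$. For a hook $U=\{a,b,b'\}$ with $A=M_a$, there are two cases.

\emph{Type I: $c$ is not an entry of $A$.} Put $P=A$. Let $F_U$ be the product of $\det A$, the maximal minor of $M_b$ omitting the last row of $A$, and the maximal minor of $M_{b'}$ omitting the last column of $A$.

\emph{Type II: $c$ is an entry of $A$.} A row strictly between $a$ and $b$ would have its dot west of $A$, contrary to the choice of $c$. So $M_b$ is $A$ with one row appended. Let $P$ be $M_b$ without its first row. Let $F_U$ be the product of $\det P$, the maximal minor of $M_b$ omitting its second row, and $\Delta_{b'}$.

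In both cases, let $Z_U$ be the union of $L_a$, $L_b$, $L_{b'}$ and the three central antidiagonals of $P$. Call the cells of $Z_U$ outside $L_a\cup L_b\cup L_{b'}$ {\bf new}. In type I they are strictly northwest of $a$ and have $\sigma=\lambda(a)-1$. In type II they lie in $M_b$ and have $\sigma=\lambda(b)+1$. By \eqref{level} and the definition of the types, $Z_U$ contains neither $c$ nor a zero box.

Set the variables outside $Z_U$ equal to zero. Then $P$ becomes tridiagonal when its columns are reversed. Expand the three minors along the rows and columns outside $P$ that have a single nonzero entry. Up to sign, $F_U$ becomes $T_{1,d}T_{1,d-1}T_{2,d}$ times the product of the cells of $Z_U$ outside $P$. By Lemma~\ref{tridiagonal}, the monomial $Z_U^{p-1}$ occurs in $F_U^{p-1}$. This is clear also when $U$ is a single box.

\emph{Claim. Let $U\ne V$ be units with $\lambda(U)\le\lambda(V)$. If $z\in Z_V$ is an entry of $M_e$ for some $e\in U$, then $\sigma(z)>\max\sigma(Z_U)$.}

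If $U$ and $V$ lie in one zigzag, this follows from \eqref{level}. Suppose they lie in different blocks. If $U$ is a hook, we may take $e$ to be $b$ or $b'$. Then $\max\sigma(Z_U)$ is $\lambda(e)+1$ if $U$ has type II, and is $\lambda(e)$ otherwise. If $z$ is a new cell of a hook of type I, let $e'$ be the root of $V$; then $\sigma(z)=\lambda(e')-1$. Otherwise choose $e'\in V$ such that $z$ is an entry of $M_{e'}$ and $\sigma(z)\ge\lambda(e')$.

Since $\lambda(e)\le\lambda(U)+1\le\lambda(e')+1$, Lemma~\ref{nested} and \eqref{level} show that $e$ is strictly northwest of $e'$ and that $\lambda(e')\ge\lambda(e)+2$. The claim follows, unless $U$ has type II and $e'$ is the root of a hook of type I. That case is impossible, because $c$ would be northwest of $e$ and hence of $e'$.

In particular the sets $Z_U$ are disjoint. List the units by weakly increasing $\lambda$, and suppose that $\prod_U Z_U^{p-1}=\prod_Um_U$, where $m_U$ is a monomial of $F_U^{p-1}$. We show by induction along the list that $m_U=Z_U^{p-1}$. The variables of the earlier units are used up. So $m_U$ involves only $Z_U$, with exponents at most $p-1$, and cells with strictly larger $\sigma$. Now $F_U$ is homogeneous both for the degree and for the weight $\sigma$. Thus $m_U$ and $Z_U^{p-1}$ have the same degree and weight, which forces them to be equal.

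Consequently $\prod_UZ_U^{p-1}$ occurs in $\prod_UF_U^{p-1}$. Let $F$ be the product of all the $F_U$ and all the zero boxes.
\end{proof}

For the converse, consider the following condition on a prime ideal $I$:
\begin{equation}\label{star}
I^{(2)}=I^2,\quad\text{and}\quad\Sym^2(I/I^2)\to I^2/I^3\ \text{ is injective.}
\end{equation}
It is preserved by localization. It also passes from $(S,I)$ to a {\bf retract} $(S',I')$, by which we mean that there are maps $S'\to S\to S'$ composing to the identity and carrying $I'$ into $I$ and $I$ into $I'$. Indeed, the map in \eqref{star} for $I'$ is a direct summand of the map for $I$. Also $I\cap S'=I'$, so $I'^{(2)}\subseteq I^{(2)}=I^2$, and retracting gives $I'^{(2)}=I'^2$.

\begin{lemma}\label{necessity}
If $w$ is a partial permutation and $I_w$ satisfies \eqref{star}, then $w$ is thin.
\end{lemma}

\begin{proof}
Take an $l\times m$ counterexample with $l+m$ least. Deleting the last row or column gives a retract, as does deleting an empty first row or column. So $(l,m)$ is the only box with two or more predecessors, and the first row and first column contain dots. The last row and column are empty, and the predecessors of $(l,m)$ correspond to the other empty rows and columns.

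By Lemma~\ref{delete}, deleting a minimal dot gives a retract of a localization. So every such deletion must turn a predecessor of $(l,m)$ into a zero box.

The pair $(\bar S,\bar I)$, where $\bar I=\bar I_w$, is also a retract. Hence
\begin{equation}\label{fiber}
\Sym^2_K(\bar I/\m\bar I)\longrightarrow\bar I^2/\m\bar I^2
\end{equation}
is bijective. Its source is a direct sum indexed by unordered pairs of multidegrees. Note also that if row $2$ is empty, then $\bar I$ is invariant under exchanging rows $1$ and $2$, and contains the $2$-minors of these rows. The same holds for columns.

\emph{Case 1: there are at least three empty rows.} Deleting the dot of row $1$ must destroy a predecessor. If row $2$ had a dot, both predecessors to the north would survive and we would have a smaller counterexample. So the empty rows are exactly $2<k<l$ for some $k$. The box $(k,m)$ has no predecessor to the west. Hence the first $k$ rows of $\bar X$ vanish outside the set $E$ of the last $k-1$ columns. Let $v_i$ denote row $i$ of $\bar X$.

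Define vectors $g,f\in\bar S^m$ by cofactor expansion, as follows. The product $g\cdot v$ is the determinant of $v,v_3,\dots,v_k$ on the columns $E$. The product $f\cdot v$ is the determinant of $v,v_3,\dots,\widehat{v_k},\dots,v_l$ on column $m$ and the columns containing dots. Then $g\cdot v_1=\mu_{(k,m)}$ and $f\cdot v_1=\mu_{(l,m)}$.

Over the fraction field of $R_w$, the rows $v_1,\dots,v_k$ have rank $k-2$, and they are annihilated by $g$ and by $f$. So $g_if_j-g_jf_i\in\bar I$ for $i,j\in E$. The Cauchy--Binet formula gives
\[
(g\cdot v_1)(f\cdot v_2)-(g\cdot v_2)(f\cdot v_1)
-\sum_{\substack{i,j\in E\\ i<j}}(v_{1,i}v_{2,j}-v_{1,j}v_{2,i})(g_if_j-g_jf_i)=0 .
\]
This defines an element of the kernel of \eqref{fiber}. Its first term is nonzero, by Lemma~\ref{mingen} and the symmetry in rows $1$ and $2$. No other term has the same pair of multidegrees: in the second term, row $l$ occurs together with row $1$ rather than row $2$, and each remaining term has a factor involving both rows $1$ and $2$. This is a contradiction. Three empty columns are excluded in the same way.

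From now on there are exactly two empty rows and two empty columns, so $l=m$.

\emph{Case 2: $(1,1)$ is a dot.} Deleting it shows that row $2$ or column $2$ is empty, say row $2$. The box $(2,m)$ is different from $(l,m)$ and has $m-2$ predecessors, so $m=3$. Thus $I_w$ is generated by the $2$-minors of a generic $3\times3$ matrix. Then $x_{1,1}\det X\in I_w^2$, while $\det X\notin I_w^2$ for degree reasons. This contradicts \eqref{star}.

\emph{Case 3: $(1,1)$ is not a dot.} Deleting the dot of row $1$ preserves the predecessor to the west, so row $2$ is empty. Likewise column $2$ is empty. Thus
\[
\bar X=\begin{pmatrix}0&B\\ B'&Y\end{pmatrix},
\]
where the zero block is $2\times2$, and the $2$-minors of $B$ and $B'$ lie in $\bar I$. Put $(f_{ij})=B\adj(Y)B'$. Then $f_{11}=-\mu_{(l,m)}$, so by symmetry every $f_{ij}$ lies in $\bar I\setminus\m\bar I$. By the Cauchy--Binet formula,
\[
f_{11}f_{22}-f_{12}f_{21}\in I_2(B)\,I_2(B').
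\]
This again defines an element of the kernel of \eqref{fiber}. It is nonzero, because the pair of multidegrees of $f_{11}$ and $f_{22}$ occurs in no other term. This is a contradiction.
\end{proof}

\begin{theorem}\label{thmSCM}
Let $w\in S_n$, $I=I_w$ and $G=\Sym_{R_w}(I/I^2)$. The following conditions are equivalent:
\begin{enumerate}
\item $w$ is thin;
\item $I$ is strongly Cohen--Macaulay;
\item the first Koszul homology of $I$ is Cohen--Macaulay;
\item $G$ is Gorenstein, and is strongly $F$-regular (in positive characteristic) or has rational singularities (in characteristic zero);
\item $G$ is a domain;
\item $I$ satisfies \eqref{star}.
\end{enumerate}
In this case $I$ is of linear type, $G=\gr_I(S)$, and $I^{(k)}=I^k$ for all $k$.
\end{theorem}

\begin{proof}
Assume (1). By Lemmas~\ref{monomial} and~\ref{lift}, $I$ is strongly Cohen--Macaulay and satisfies $G_\infty$. This proves (2). By Theorem~\ref{koszulfacts}(3), $I$ is of linear type and $G=\gr_I(S)$ is Gorenstein, of dimension $\dim S$.

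We prove (5) and (4) by induction on $n$. If there is no positive box, $G$ is a polynomial ring. Otherwise choose $c$ as in Lemma~\ref{split}. Deleting $c$ gives a thin permutation $w'$. By Lemma~\ref{delete}, $G[1/c]$ is a localization of a polynomial ring over the associated graded ring of $I_{w'}$, so it is a domain. The variable $c$ does not occur in the generators of $J_w$. By Lemma~\ref{lift}(3), it is a nonzerodivisor on the graded Cohen--Macaulay ring $G$. Hence $G$ is a domain. In particular each $I^k/I^{k+1}$ is torsion-free over $R_w$, so $I^{(k)}=I^k$ for all $k$.

Suppose the characteristic is $p>0$. Let $h=\hgt I$, and take $F\in I^h$ from Lemma~\ref{split}. Let $\Phi\colon S\to S$ be the $p^{-1}$-linear map sending $\prod x_{i,j}^{p-1}$ to $1$ and the other monomials with exponents less than $p$ to $0$. Since $cF^{p-1}$ is a form outside $\m^{[p]}$, there is a scalar multiple $g$ of a monomial with $\Phi(gcF^{p-1})=1$. Put $\phi(u)=\Phi(gF^{p-1}u)$. For $k\ge0$ we have
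\[
I^{\,pk+1+h(p-1)}\subseteq(I^{k+1})^{[p]}.
\]
Indeed, the right side is $I$-primary, so this can be checked in $S_I$. There $I$ has $h$ generators, and the pigeonhole principle applies. Hence $\phi(I^{pk+1})\subseteq I^{k+1}$ for all $k$, and therefore also $\phi(I^{pk})\subseteq I^k$. So $\phi$ induces maps $G_{pk}\to G_k$. Extended by zero in the other degrees, they give a $p^{-1}$-linear map $G\to G$ sending $c$ to $1$. By induction and Theorem~\ref{hh}, $G$ is strongly $F$-regular.

In characteristic zero, $G$ is defined over $\mathbb Z$ and reduces to the corresponding ring in characteristic $p$ for all large $p$. So it is of $F$-rational type, and has rational singularities by \cite{Sm97}. This proves (4).

Clearly (2) implies (3). Also (4) implies (5), since a normal positively graded $K$-algebra is a domain.

Assume (5). The surjection $G\to\gr_I(S)$ becomes an isomorphism after localizing at $I$, so it is injective. Also $I/I^2$ is torsion-free. This gives (6).

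Assume (3). Then $H_1$ is zero or maximal Cohen--Macaulay over $R_w$, hence torsion-free. The map $H_1\to R_w^s$ of Theorem~\ref{koszulfacts}(1) is injective at the generic point, so it is injective. Thus $\Sym^2_S(I)=I^2$, which gives the second half of \eqref{star}. The sequence $0\to H_1\to R_w^s\to I/I^2\to0$ shows that $I/I^2$ has no associated prime of height at least two in $R_w$. At primes of height one, $R_w$ is regular, so $I/I^2$ is free. Hence $I^{(2)}=I^2$, and (6) holds.

Finally, (6) implies (1) by Lemma~\ref{necessity}.
\end{proof}

\begin{remark}
Thinness is equivalent to avoiding fifteen patterns. For $u\in S_4$, write $1\oplus u\in S_5$ for the permutation fixing $1$ and acting by $u$ on the other letters. Three positive boxes in one row or column correspond to a pattern $1\oplus u$ with $u(1)=4$ or $u(4)=1$. Next consider a box $(i,j)$ with predecessors $(i',j)$ and $(i,j')$. If $r(i',j')>0$, the only further pattern is $14523$. If $r(i',j')=0$, one obtains $351624$, $361524$, $351642$ or $361542$. In each case the pattern consists of the dots in the rows and columns of the boxes, together with one or two dots witnessing that the boxes are positive.
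\end{remark}

\section{Licci matrix Schubert varieties}\label{licci}

We first separate the blocks, and then replace each of them by an ideal of quadrics.

\begin{lemma}\label{oneblock}
For each block $C$ of $w\in S_n$, there is $w_C\in S_n$ with diagram $D_{=0}(w)\cup C$ and with the same values of $r$ as $w$ on these boxes. In particular, if $w$ has a block, then $I_w=\sum_CI_{w_C}$.
\end{lemma}

\begin{proof}
Let $(i,j)$ be a box with no box due south or due east of it. Let $(i,j')$ and $(i',j)$ be the dots in its row and column. The rows strictly between $i$ and $i'$ have their dots west of column $j$. The columns strictly between $j$ and $j'$ have their dots north of row $i$. So moving the two dots to $(i,j)$ and $(i',j')$ removes $(i,j)$ from the diagram and changes no other box. The function $r$ changes only on $[i,i')\times[j,j')$, which contains no other box. Apply this repeatedly to a positive box outside $C$ with $i+j$ largest.
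\end{proof}

Call an ideal a {\bf Hilbert--Burch ideal} if it has height two and is generated by the $2$-minors of a $3\times2$ matrix of linear forms.

\begin{lemma}\label{quadrics}
Let $w$ be a thin permutation with a single block $C$. Some localization of $S$ is a polynomial ring $K'[\mathbf y,\mathbf z]$ over a purely transcendental extension $K'$ of $K$, in which $I_w$ becomes $\langle\mathbf y\rangle+Q$, with $Q$ generated by quadrics in $\mathbf z$. If $|C|\ge2$, then $Q$ contains a Hilbert--Burch ideal. If $|C|\ge4$, then $Q$ contains two of them whose sum has height four.
\end{lemma}

\begin{proof}
Use Lemma~\ref{delete} to delete minimal dots for as long as the root of $C$ stays positive. The deleted pivots go into $K'$, and the variable generators into $\mathbf y$. At the end, every minimal dot is the only dot northwest of the root. So there is just one minimal dot, and it is at $(1,1)$. Thus there are no zero boxes, and the root is $(2,2)$.

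Suppose $e'$ is due south of its predecessor $e$. The columns of the dots in the rows strictly between them are exactly the columns of the boxes due west of $e$, since $e'$ has no predecessor to the west. The same holds after transposing. So a step from the root has length one, and all other steps have length two.

If $C$ is a hook, then $I_w=I_2(X_{[3,2]})+I_2(X_{[2,3]})$, and we are done. Otherwise, up to transposition, the matrices $M_k=M_{e_k}$ are
\[
X_{[2,2]},\quad X_{[3,2]},\quad X_{[3,4]},\quad X_{[5,4]},\quad X_{[5,6]},\quad\dots,
\]
and $I_w$ is generated by their maximal minors.

We show inductively that, for $k\ge2$, invertible row and column operations bring $M_k$ to the form $\mathrm{Id}\oplus N_k$, with $N_k$ a $3\times2$ or $2\times3$ matrix of linear forms. At each step we change only the newly appearing variables, and adjoin three of them to the field. Put $N_2=M_2$. Suppose that $M_k$ is $M_{k-1}$ with two columns appended; the case of rows is symmetric. The operations already found act on the new columns by an invertible change of the new variables. After clearing the entries beside the identity block, we are left with $(N_{k-1}\mid u\mid v)$, where $u$ and $v$ are columns of three variables. Adjoin the entries of $v$ to the field. Row operations over the enlarged field turn $v$ into a unit vector, and column operations clear the rest of its row. What remains is $N_k$.

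Take $Q=\sum_{k\ge2}I_2(N_k)$, or $Q=\langle\det M_1\rangle$ if $|C|=1$. Each $I_2(N_k)$ is a localization of an ideal of generic maximal minors, and has height two. If $|C|\ge4$, the maximal minors of $M_2$ and $M_4$ include four with disjoint antidiagonals, on $\sigma=3,4,5,6$. Hence $I_2(N_2)+I_2(N_4)$ has height four.
\end{proof}

\begin{theorem}\label{thmLicci}
Let $w\in S_n$. The following conditions are equivalent:
\begin{enumerate}
\item $I_w$ is licci;
\item $\ini(I_w)$ is licci;
\item $w$ is thin and $\sum_C\lfloor|C|/2\rfloor\le1$, where $C$ runs over the blocks of $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). At most one block $C$ has more than one box, and then $|C|\le3$. If there is no such block, $J_w$ is a complete intersection. Otherwise $J_C$ is licci by Lemma~\ref{monomial}. By \eqref{sum}, $J_w$ is the sum of $J_C$ and a complete intersection in other variables. Adding that complete intersection to every link proves (2). Lemma~\ref{lift}(2) shows that (2) implies (1).

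Assume (1). By Theorems~\ref{linkfacts}(1) and~\ref{thmSCM}, $w$ is thin. Suppose that $\sum_C\lfloor|C|/2\rfloor\ge2$.

Let $\tilde S$ be the tensor product over $K$ of one copy of $S$ for each block. Let $\tilde I$ be the sum of the ideals $I_{w_C}$, each in its own copy. It is Cohen--Macaulay of height $\sum_C(|C|+|D_{=0}(w)|)$. Identify the copies of each variable of $\bar S$. By Lemma~\ref{oneblock}, the image of $\tilde I$ is generated by $\bar I_w$ and all the copies of the zero boxes. This image is $I_w$ plus some new variables, so it is licci. It has the same height as $\tilde I$, so the identifications are given by a regular sequence on $\tilde S/\tilde I$. Thus $\tilde I$ is licci by Theorem~\ref{linkfacts}(2).

Apply Lemma~\ref{quadrics} in each copy, and localize further to obtain a single coefficient field. This gives a licci ideal $\langle\mathbf y\rangle+Q$. The flat substitution replacing each variable in $\mathbf y$ by its square gives a licci ideal $Q'$ generated by quadrics, of height $g$, say.

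Either one block has at least four boxes, or two blocks have at least two. In both cases $Q'$ contains Hilbert--Burch ideals $Q_1,Q_2$ whose sum has height four. The tensor product of their resolutions resolves $Q_1+Q_2$, so its last shifts equal $6$. Adding $g-4$ general quadrics of $Q'$ gives a Cohen--Macaulay ideal $Q''\subseteq Q'$ of height $g$, with last shifts $6+2(g-4)=2g-2$. The canonical module of the quotient by $Q'$ embeds in that of the quotient by $Q''$. So the last shifts of $Q'$ are at most $2g-2$. This contradicts Theorem~\ref{linkfacts}(3).
\end{proof}

\begin{example}
The first two permutations below are the examples of non-complete intersections in \cite[section 5]{Hs13}.
\begin{enumerate}
\item For $w=352614$, the only block is $\{(2,4),(4,4)\}$. So $I_w$ is licci.
\item For $w=361452$, the blocks are $\{(2,4),(2,5)\}$ and $\{(4,2),(5,2)\}$. So $I_w$ is strongly Cohen--Macaulay but not licci.
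\item For $w=241635$, the only block is the zigzag $(2,3),(4,3),(4,5)$. So $I_w$ is licci. Here \eqref{zigzag} is the ideal
\[
\langle y_1^2,\ y_1y_2^2,\ y_2^3,\ y_2^2y_3^2,\ y_2y_3^3,\ y_3^4\rangle .
\]
\item For $w=135264$, the only block is the zigzag $(2,2),(3,2),(3,4),(5,4)$. So $I_w$ is strongly Cohen--Macaulay but not licci.
\item For $w=351624$, the only block is $\{(2,4),(4,2),(4,4)\}$. It has three boxes, but $(4,4)$ has two predecessors. So $I_w$ is not strongly Cohen--Macaulay, and thinness cannot be omitted from Theorem~\ref{thmLicci}(3).
\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{BE77} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem{CH97} A. Conca and J. Herzog, \emph{Ladder determinantal rings have rational singularities}, Adv. Math. 132 (1997), 120--147.

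\bibitem{DMN} A. De Stefani, J. Monta\~no and L. N\'u\~nez-Betancourt, \emph{Blowup algebras of determinantal ideals in prime characteristic}, arXiv:2109.00592.

\bibitem{DMNSV} A. De Stefani, J. Monta\~no, L. N\'u\~nez-Betancourt, L. Seccia and M. Varbaro, \emph{Ladder determinantal varieties and their symbolic blowups}, arXiv:2305.18167.

\bibitem{Fa02} S. Faridi, \emph{The facet ideal of a simplicial complex}, Manuscripta Math. 109 (2002), 159--174.

\bibitem{Ful92} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992), 381--420.

\bibitem{GY} S. Gao and A. Yong, \emph{Minimal equations for matrix Schubert varieties}, arXiv:2201.06522.

\bibitem{HSV83} J. Herzog, A. Simis and W. Vasconcelos, \emph{Koszul homology and blowing-up rings}, Commutative algebra (Trento, 1981), Dekker, 1983, 79--169.

\bibitem{HH89} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989), 119--133.

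\bibitem{Hs13} J.-C. Hsiao, \emph{On the $F$-rationality and cohomological properties of matrix Schubert varieties}, Illinois J. Math. 57 (2013), 1--15.

\bibitem{Hu82} C. Huneke, \emph{Linkage and the Koszul homology of ideals}, Amer. J. Math. 104 (1982), 1043--1062.

\bibitem{HR86} C. Huneke and M. E. Rossi, \emph{The dimension and components of symmetric algebras}, J. Algebra 98 (1986), 200--210.

\bibitem{HU87} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. 126 (1987), 277--334.

\bibitem{HU07} C. Huneke and B. Ulrich, \emph{Liaison of monomial ideals}, Bull. Lond. Math. Soc. 39 (2007), 384--392.

\bibitem{Jo98} M. Johnson, \emph{Linkage and sums of ideals}, Trans. Amer. Math. Soc. 350 (1998), 1913--1930.

\bibitem{KR21} P. Klein and J. Rajchgot, \emph{Geometric vertex decomposition and liaison}, Forum Math. Sigma 9 (2021), e70.

\bibitem{KM05} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005), 1245--1318.

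\bibitem{SV81} A. Simis and W. Vasconcelos, \emph{The syzygies of the conormal module}, Amer. J. Math. 103 (1981), 203--224.

\bibitem{Sm97} K. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997), 159--180.

\bibitem{UW13} H. \'Ulfarsson and A. Woo, \emph{Which Schubert varieties are local complete intersections?}, Proc. Lond. Math. Soc. 107 (2013), 1004--1052.

\bibitem{Wa73} J. Watanabe, \emph{A note on Gorenstein rings of embedding codimension three}, Nagoya Math. J. 50 (1973), 227--232.

\end{thebibliography}

\end{document}
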